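\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Exp}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\step}[2]{\medbreak\noindent{\bf Step #1} ({\em #2\/}).}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remarks}[theorem]{Remarks}

\title{Randomized selection with deferred comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the second-order term in the average number of comparisons
needed to select the $k$th smallest of $n$ elements. For the median the
optimum is $3n/2+\sqrt{\pi n/2}+o(\sqrt n)$. If $k/n\to\alpha\in(0,1)$
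with $\alpha\ne1/2$, it is
$n+\min\{k,n-k\}+(\pi+o(1))\sqrt{\alpha(1-\alpha)n\ln n}$. The upper
bounds are attained on every input, equal elements included, by a
two-pass relative of Floyd and Rivest's algorithm. The lower bounds hold
for all comparison algorithms. Previously this term was only known to
lie between $-O(1)$ and $O(\sqrt{n\ln n})$.
\end{abstract}

\section{Introduction}
\label{s:intro}
In the {\em selection problem\/} we receive $n$ elements of a totally
ordered set, forming a multiset $X$, and an integer $1\le k\le n$. We
must return the element $x_k^*$ that would occupy position $k$ if $X$
were sorted. The case $k=\lceil n/2\rceil$ is that of the
{\em median\/}. Only comparisons between elements are counted, and
algorithms must always answer correctly.

In the worst case, linearly many comparisons suffice \cite{bfprt}, and
the deterministic cost of the median lies between $(2+\epsilon)n$
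\cite{dz01} and $2.95n+o(n)$ \cite{dz99}. Our subject is the average
case. Let $V_{nk}$ be the least expected number of comparisons for $n$
distinct elements in random order. Every randomized algorithm has
expected cost at least $V_{nk}$ on some input.

The leading term of $V_{nk}$ is $n+\min\{k,n-k\}$. It is attained by the
algorithm {\sc Select} of Floyd and Rivest \cite{fr}, whose original
analysis was incomplete \cite{prt}. Kiwiel \cite[Thm 4.1]{kiw03} (see
also \cite{kiw05}) proved that the basic version of {\sc Select} has
remainder $O(n^{2/3}\ln^{1/3}n)$, even if equal elements occur. The best
remainder known to us is $O(\sqrt{n\ln n})$, obtained by Knuth
\cite[Ex.\ 5.3.3--24]{knu} for distinct elements and by Kiwiel
\cite[Thm 4.1]{kiw04} for arbitrary inputs. In the other direction,
Cunto and Munro \cite{cm}, \cite[Ex.\ 5.3.3--25]{knu} showed that
$V_{nk}\ge n+k-2$ for $k\le\lceil n/2\rceil$. For fixed $k\ge2$ the
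remainder has order $\ln\ln n$ \cite{yy}, but for $k$ proportional to
$n$ we know of no improvement on either side.

We close this gap, including the constant factor. For $k\le(n+1)/2$ put
\[
d:=n+1-2k\quad\mbox{and}\quad\sigma:=\sqrt{k(n-k)/n}.
\]
With $Z$ a standard normal variable, define for $c\ge0$
\begin{equation}
F(c):=\min_{z\in\mathbb R}\bigl\{2\Exp|z-Z|+c\,\Prob[Z>z]\bigr\},\quad
G(c):=\int_0^1\sqrt{\tfrac{1-t}{t}}\,
F\Bigl(c\sqrt{\tfrac{t}{1-t}}\Bigr)dt.
\label{FG}
\end{equation}
We prove that, uniformly for $\ln^{100}n\le k\le(n+1)/2$,
\begin{equation}
V_{nk}=n+k+(1+o(1))\Psi\quad\mbox{with}\quad\Psi:=\sigma G(d/\sigma).
\label{main}
\end{equation}
The term $\Psi$ has order $\sqrt{k\ln(2+d/\sqrt k)}$. For the median it
is asymptotic to $\sqrt{\pi n/2}$, so the logarithm in the earlier upper
bounds can be removed. For $k\sim\alpha n$ with $0<\alpha<1/2$ it is
asymptotic to $\pi\sqrt{\alpha(1-\alpha)n\ln n}$. Thus the remainder
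$O(\sqrt n)$ that is sometimes quoted for {\sc Select} cannot be
achieved by any algorithm at these ranks.

{\sc Select} compares each element with one or both of two pivots that
enclose $x_k^*$ with high probability, and this safety margin produces
the logarithm. Our algorithm first compares every element with a single
pivot. It makes a second comparison only when it has established on
which side of that pivot $x_k^*$ lies. A pivot on the less favorable
side then costs $d/n$ extra comparisons per element, and $F$ balances
this risk against the pivot's distance from $x_k^*$. For the median the
risk is negligible. The lower bound starts from the accounting of Cunto
and Munro, and shows that every algorithm faces the same tradeoff when
it first compares an element.

The algorithm is stated in \S\ref{s:alg}, and the estimates common to
both bounds are collected in \S\ref{s:prelim}. The upper bound is proved
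in \S\ref{s:upper} and the lower bound in \S\ref{s:lower}. Particular
ranks are discussed in \S\ref{s:opt}.

The {\em rank\/} of an element in a set of distinct elements is its
position in increasing order; the set is $X$ unless we say otherwise. We
write $\Exp[Y;\mathcal A]$ for the mean of $Y1_{\mathcal A}$. Asymptotic
notation refers to $n\to\infty$ and is uniform in $k$.

\section{The algorithm {\sc DSelect}}
\label{s:alg}
Reversing the order replaces $k$ by $n+1-k$, so let $k\le(n+1)/2$. If
$k<\ln^{100}n$, we extract the $k$ smallest elements from a knockout
tournament, using $n+O(\ln^{101}n)$ comparisons. Inputs of bounded size
are sorted. Hence, until \S\ref{s:opt}, we assume that $n$ is large and
\begin{equation}
\ln^{100}n\le k\le(n+1)/2.
\label{range}
\end{equation}
In particular $k/3\le\sigma^2\le k$. Let $\theta:=k/n$, and for $0<t<1$
let
\begin{equation}
\tau_t:=\sigma\sqrt{(1-t)/t},\qquad
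\psi_t:=\min_z\bigl\{2\tau_t\Exp|z-Z|+d\,\Prob[Z>z]\bigr\},
\label{psi}
\end{equation}
with the minimum attained at $z_t$. Then $\Psi=\int_0^1\psi_t\,dt$.

The sample size $s$ is the power of $2$ in
$(\frac12nk^{-0.2},nk^{-0.2}]$, and we use two rank gaps,
$g:=k^{0.42}$ and $h:=k^{0.23}$. The input will be arranged as
$x_1,\ldots,x_n$, and $X_m:=\{x_1,\ldots,x_m\}$. The {\em window\/}
$W_m$ consists of the elements of $X_m$ whose ranks in $X_m$ lie in
$[\lfloor\theta m-g\rfloor,\lceil\theta m+g\rceil]$. The {\em sample\/}
is $S:=X_s$. Its $a$th smallest element is $y_a^*$, and
$A:=\{a:y_a^*\in W_s\}$.

The remaining elements form $q:=\lfloor n/s\rfloor-1$ {\em blocks\/}
$B_l:=X_{m_{l+1}}\setminus X_{m_l}$, where $m_l:=ls$ for $1\le l\le q$
and $m_{q+1}:=n$. Thus $s\le|B_l|<2s$. The pivot for $B_l$ will
approximate the $i_l$th smallest element of $X_{m_l}$, where
\begin{equation}
i_l:=\lceil\theta m_l+z_t\,t\tau_t\rceil\quad\mbox{with}\quad t:=m_l/n.
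\label{il}
\end{equation}
Below, to {\em fail\/} means to sort $X$ by mergesort and return $x_k^*$.

\begin{algorithm}
\label{alg}
{\sc DSelect}$(X,k)$.
\step1{Initiation}
Break ties between equal elements by their input positions. Then arrange
the elements in uniformly random order $x_1,\ldots,x_n$.
\step2{Sample window}
Start with $W_1=X_1$, and do the following for $m=1,2,4,\ldots,s/2$. Let
$u$ and $v$ have ranks $\lfloor\theta m-g\rfloor$ and
$\lceil\theta m+g\rceil$ in $X_m$, with $u:=-\infty$ or $v:=+\infty$ if
the rank does not exist. Compare each $x\in X_{2m}\setminus X_m$ with
$v$, and with $u$ if $x<v$. Sort the elements of $X_{2m}$ lying in
$[u,v]$ and extract $W_{2m}$ from them; fail if they do not include all
of $W_{2m}$.
\step3{First pass}
Set $b_1:=0$, and do the following for $l=1,\ldots,q$. Set
$a_l:=\lceil(i_l-b_l)s/m_l+h\rceil$ and fail if $a_l\notin A$. Compare
each element of $B_l$ with the pivot $p_l:=y_{a_l}^*$. Let $c_l$ be the
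number of those below $p_l$, and set $b_{l+1}:=b_l+c_l-a_l|B_l|/s$.
\step4{Bracketing}
With $\bar a:=(k-b_{q+1})s/n$, set $u:=y^*_{\lfloor\bar a-h\rfloor}$ and
$v:=y^*_{\lceil\bar a+h\rceil}$; fail if either index is outside $A$.
Let $M$ be the sorted list $S\cap[u,v]$. Set
$\hat k:=k-|\{x\in S:x<u\}|$ and $P:=\{1,\ldots,q\}$.
\step5{Block selection}
If $P=\emptyset$, go to Step 7. Let $p^-$ and $p^+$ be the smallest and
largest of the pivots $p_l$, $l\in P$. For $p\in M$ let
$r(p):=|\{x\in M:x\le p\}|+\sum_{l\in P}c_l$. Apply the first of these
rules whose condition holds:
\begin{quote}
(i) if $p^+>v$, declare $p:=p^+$ {\em high\/};\\
(ii) if $p^-<u$, declare $p:=p^-$ {\em low\/};\\
(iii) if $r(p^+)>\hat k$, declare $p:=p^+$ high;\\
(iv) if $r(p^-)<\hat k$, declare $p:=p^-$ low;\\
(v) otherwise return $p^+$.
\end{quote}
\step6{Second pass through a block}
Remove from $P$ an index $l$ with $p_l=p$. If $p$ is high, discard the
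elements of $B_l$ above $p$ as {\em large\/}; compare each other
$x\in B_l$ with $u$, and with $v$ if $x>u$. If $p$ is low, discard the
elements of $B_l$ below $p$ as {\em small\/}; compare each other
$x\in B_l$ with $v$, and with $u$ if $x<v$. Of the elements just
compared, discard those below $u$ as small and those above $v$ as large,
and insert the rest into $M$ by binary search. Decrease $\hat k$ by the
number of elements discarded as small, and go to Step 5.
\step7{Termination}
If $1\le\hat k\le|M|$, return the $\hat k$th element of $M$. Otherwise
fail.
\end{algorithm}

\begin{remarks}
\label{r:alg}
(a) Breaking ties costs nothing: if $x$ precedes $x'$ in the input, the
one test $x\le x'$ decides their order. After Step 1, therefore, the
elements may be treated as distinct, and their ranks form a uniformly
random permutation, whatever the input.

(b) Steps 4, 5 and 7 make no comparisons, because $W_s$ and $M$ are
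sorted. Every run makes $O(n\ln n)$ comparisons.

(c) Step 2 uses the nested samples of \cite[\S2.3]{fr} and \cite{kiw04},
with a sorted window as in \cite{mp}. In Step 3, the single number $b_l$
corrects the estimated ranks of all window elements at once. This is in
the spirit of Bahadur's representation of sample quantiles \cite{bah}.
\end{remarks}

\begin{lemma}
\label{l:correct}
{\sc DSelect} always returns $x_k^*$. If Step $4$ produces
$u\le x_k^*\le v$, then Step $7$ does not fail, every pivot declared
high is above $x_k^*$, and every pivot declared low is below $x_k^*$.
\end{lemma}
\begin{proof}
Let $\hat X:=M\cup\bigcup_{l\in P}B_l$. If rules (i) and (ii) do not
apply, all pivots $p_l$ with $l\in P$ belong to $M$. Then the rank of
$p^+$ in $\hat X$ is at least $r(p^+)$, and that of $p^-$ is at most
$r(p^-)$. Since $r$ is strictly increasing on $M$, rule (v) is reached
only when $p^-=p^+$ has rank $\hat k$ in $\hat X$.

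Suppose $u\le x_k^*\le v$. After Step 4, $x_k^*$ has rank $\hat k$ in
$\hat X$. While this holds, the declarations of Step 5 are correct by
the preceding paragraph, and so Step 6 preserves it. Hence rule (v) or
Step 7 returns $x_k^*$.

In every case, elements discarded as large are above $u$ and those
discarded as small are below $v$. So if $x_k^*<u$, the inequality
$\hat k\le|\{x\in\hat X:x<u\}|$ holds after Step 4 and is preserved. If
$x_k^*>v$, the same is true of $\hat k>|\{x\in\hat X:x\le v\}|$. Either
inequality excludes rule (v) and makes Step 7 fail.
\end{proof}

\section{Preliminary analysis}
\label{s:prelim}
From now on the ranks of $x_1,\ldots,x_n$ form a uniformly random
permutation.

\subsection{Sampling deviations}
A hypergeometric variable is distributed as a sum of independent
Bernoulli variables \cite{vm}. Bernstein's inequality and Feller's
version of Cram\'er's theorem \cite{fel} therefore give the following.

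\begin{fact}
\label{f:hyp}
Let $K$ count the marked items in a random $m$-subset of $N$ items, $r$
of which are marked. Its mean is $rm/N$, and its variance is
$\nu=r(N-r)m(N-m)/(N^2(N-1))\le rm/N$.

{\rm(a)} $\Prob[|K-\Exp K|\ge x]\le2\exp(-x^2/(2\nu+2x/3))$ for $x>0$.

{\rm(b)} As $\nu\to\infty$,
$\Prob[K\ge\Exp K+z\sqrt\nu]=(1+o(1))\Prob[Z>z]$ uniformly for
$|z|\le\nu^{1/8}$.
\end{fact}

For intervals $I,J\subset\{1,\ldots,n\}$, let $N(I,J)$ be the number of
$j\in J$ such that the rank of $x_j$ lies in $I$. Put
$\omega:=k^{0.01}$, so that $\omega\ge\ln n$.

\begin{lemma}
\label{l:regular}
There is an event $\cE$ with $\Prob[\cE]\ge1-n^{-2}$ on which, for all
intervals $I,J,J'$ with $0<|J|\le|J'|$,
\begin{equation}
N(I,J')=\frac{|J'|}{|J|}
\Bigl[N(I,J)+O\bigl(\omega\sqrt{N(I,J)}+\omega^2\bigr)\Bigr].
\label{scale}
\end{equation}
\end{lemma}
\begin{proof}
Let $\cE$ be the event that $|N(I,J)-\mu|\le\omega\sqrt\mu+\omega^2$ for
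all $I,J$, where $\mu:=|I||J|/n$. By Fact \ref{f:hyp}(a), its complement
has probability at most $2n^4e^{-\omega^2/2}\le n^{-2}$. On $\cE$ we
have $\mu\le2N(I,J)+3\omega^2$, and the inequalities for $J$ and $J'$
combine to give \eqref{scale}.
\end{proof}

\subsection{Pivot ranks and partitioning costs}
For $1\le\rho\le n-1$ define
\begin{equation}
j(\rho):=\begin{cases}\rho-k&\mbox{if }\rho\ge k,\\
k-1-\rho&\mbox{if }\rho<k,\end{cases}
\qquad\lambda(\rho):=2j(\rho)+d\,1_{\{\rho<k\}}.
\label{lambda}
\end{equation}
Let $\xi(x,p)$ be the number of true statements among these two: $x$ and
$x_k^*$ lie strictly on the same side of $p$; $x$ lies strictly between
$x_k^*$ and $p$.

\begin{lemma}
\label{l:slot}
Let $x:=x_j$ for a fixed index $j$. Condition on the order of
$X\setminus\{x\}$, and let $p$ have rank $\rho$ in this set. Then the
rank of $x$ is uniform on $\{1,\ldots,n\}$, exactly $j(\rho)$ of its
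values put $x$ strictly between $x_k^*$ and $p$, and
$\Exp\xi(x,p)=(k+\lambda(\rho))/n$.
\end{lemma}
\begin{proof}
Uniformity is clear. If $x$ has rank $r$, then $p$ has rank $\rho+1$ for
$r\le\rho$ and rank $\rho$ otherwise. For $\rho\ge k$, the first
statement holds iff $r\le\rho$, and the second iff $k<r\le\rho$. The
total count is $\rho+j(\rho)=k+2j(\rho)$. For $\rho<k$, the first holds
iff $r>\rho$, and the second iff $\rho<r<k$. The total count is
$n-\rho+j(\rho)=k+d+2j(\rho)$.
\end{proof}

Let $R_{mi}$ be the $i$th smallest member of a random $m$-subset of
$\{1,\ldots,n-1\}$. If $x$ is a fixed one of $x_{m+1},\ldots,x_n$, then
the $i$th smallest element of $X_m$ has a rank in $X\setminus\{x\}$ that
is distributed as $R_{mi}$ and is independent of the order of $X_m$.

\begin{lemma}
\label{l:normal}
Let $t:=m/n$ satisfy $\min\{t,1-t\}\ge\frac12k^{-0.2}$, and let
$i=\theta m+zt\tau_t$ be an integer with $|z|\le\ln n$. Write
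$R_{mi}=k+\tau_t(z+Y)$. Uniformly in $m$ and $i$, the distribution of
$Y$ tends to that of $Z$, $\Exp Y^2\to1$, and
\begin{equation}
\Exp\lambda(R_{mi})=
(1+o(1))\bigl(2\tau_t\Exp|z-Z|+d\,\Prob[Z>z]\bigr).
\label{Elambda}
\end{equation}
\end{lemma}
\begin{proof}
Put $\tau:=\tau_t$ and $R:=R_{mi}$. The quantity
$t\tau=\sigma\sqrt{t(1-t)}$ is at least a constant times $k^{0.4}$, and
$|z|\tau=O(k^{0.61})$. Hence $i=t(k+z\tau)\sim\theta m$. The standard
formulas
\[
\Exp R=\frac{in}{m+1}=k+z\tau+O(1/t),\qquad
\operatorname{var}R=\frac{i(m+1-i)\,n(n-1-m)}{(m+1)^2(m+2)}\sim\tau^2
\]
give $\Exp Y^2\to1$.

Next, $\Prob[R\le r]=\Prob[K\ge i]$, with $K$ as in Fact \ref{f:hyp} for
$N=n-1$. For fixed $x$ and $r:=\lfloor k+\tau(z+x)\rfloor$, the variable
$K$ has mean $i+xt\tau+O(1)$ and variance asymptotic to $(t\tau)^2$.
Hence $\Prob[Y\le x]\to\Prob[Z\le x]$. As the second moments are
bounded, $\Exp|z+Y|=\Exp|z-Z|+o(1)$ uniformly in $z$. Since
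$j(R)=|R-k|+O(1)$ and $\Exp|z-Z|\ge\Exp|Z|$, we get
$\Exp j(R)\sim\tau\Exp|z-Z|$.

For $r:=k-1$, the variable $K$ has mean $\theta m+O(1)$ and variance
$(t\tau)^2(1+O(k^{-0.8}))$. So $i$ is $z+O(k^{-0.4})$ standard
deviations above the mean. Since $|z|\le k^{0.01}$, Fact \ref{f:hyp}(b)
yields $\Prob[R<k]\sim\Prob[Z>z]$, and \eqref{Elambda} follows.
\end{proof}

\subsection{The second-order term}
\begin{lemma}
\label{l:G}
{\rm(a)} $G$ is nondecreasing, $G(0)=\sqrt{2\pi}$, $G(c)\le G(0)+c/2$,
and $G(c)\sim\pi\sqrt{2\ln c}$ as $c\to\infty$. In particular,
$\sigma\le\Psi=O(\sigma\sqrt{\ln n})$.

{\rm(b)} $\psi_t$ is nonincreasing in $t$, and
$\tau_t\le\psi_t\le\Psi/t$.

{\rm(c)} $\int_\epsilon^{1-\epsilon}\psi_t\,dt\ge(1-9\sqrt\epsilon)\Psi$
for $0<\epsilon<1/2$.

{\rm(d)} If $\tau_t\ge1$, then $0\le z_t\le\sqrt{2\ln n}$.
\end{lemma}
\begin{proof}
(a) As a minimum of nondecreasing affine functions, $F$ is nondecreasing
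and concave. We have $F(0)=2\sqrt{2/\pi}$ and, taking $z=0$,
$F(c)\le F(0)+c/2$. Since $\int_0^1\sqrt{(1-t)/t}\,dt=\pi/2$, the first
three claims follow.

Taking $z=\sqrt{2\ln c}$ gives $F(c)\le2\sqrt{2\ln c}+3$ for $c\ge1$.
For fixed $\delta\in(0,1)$ and large $c$, every
$z\le(1-\delta)\sqrt{2\ln c}$ has $c\,\Prob[Z>z]\ge c^\delta$, while
every larger $z$ has $\Exp|z-Z|\ge z$. Thus $F(c)\sim2\sqrt{2\ln c}$.
Concavity gives $F(ac)\le\max\{1,a\}F(c)$, so $G(c)/F(c)\to\pi/2$ by
dominated convergence.

(b) This follows from \eqref{psi}, since $\tau_t$ decreases and
$F(0)>1$.

(c) We have $\psi_t=\tau_tF(d/\tau_t)$. This is at least
$\tau_tF(d/\sigma)$ for $t\ge1/2$, and at most that for $t\le1/2$. Hence
$\Psi\ge\frac14\sigma F(d/\sigma)$ and
$\int_0^\epsilon\psi_t\,dt\le2\sqrt\epsilon\,\sigma F(d/\sigma)
\le8\sqrt\epsilon\,\Psi$. By (b),
$\int_{1-\epsilon}^1\psi_t\,dt\le\epsilon\Psi$.

(d) The function minimized in \eqref{psi} has derivative
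$2\tau_t(2\Prob[Z\le z]-1)-d\,e^{-z^2/2}/\sqrt{2\pi}$. It is negative
for $z<0$, and positive for $z\ge\sqrt{2\ln n}$ because $d\le n$.
\end{proof}

\section{Average performance of {\sc DSelect}}
\label{s:upper}
Let $p_l^*$ be the $i_l$th smallest element of $X_{m_l}$. The algorithm
never computes it, but the pivot $p_l$ is nearly as good.

\begin{lemma}
\label{l:run}
On the event $\cE$, {\sc DSelect} does not fail, and the following hold.

{\rm(a)} Step $2$ makes at most $(1+\theta)s+O(k^{0.44})$ comparisons.

{\rm(b)} For every $l$, $p_l^*\le p_l$ and their ranks differ by
$O(k^{0.43})$.

{\rm(c)} At Step $4$, $u<x_k^*<v$ and the ranks of $u$ and $v$ differ by
$O(k^{0.43})$.
\end{lemma}
\begin{proof}
(a) Consider the passage from $m$ to $2m$. Since $\theta m\le k^{0.8}$,
\eqref{scale} shows that $u$ and $v$, when finite, have ranks
$2\theta m-2g+O(k^{0.41})$ and $2\theta m+2g+O(k^{0.41})$ in $X_{2m}$.
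As $g=k^{0.42}$, we get $W_{2m}\subset[u,v]$. If $u=-\infty$ then
$\theta m=O(g)$, and if $v=+\infty$ then $m=O(g)$. In all cases, at most
$\theta m+O(g)$ new elements are below $v$, and $O(g)$ elements are
sorted. The passage thus costs at most $(1+\theta)m+O(g\ln n)$. Sum over
$m$ and use $g\ln^2n\le k^{0.44}$.

(b) Proceed by induction on $l$, assuming $a_{l'}\in A$ for $l'<l$. Let
$a\in A$. Apply \eqref{scale} to the interval of ranks between $y_a^*$
and $p_{l'}$, which contains $O(g)$ sample elements. Since
$\omega\sqrt g=k^{0.22}$, the number of elements of $B_{l'}$ below
$y_a^*$ is $c_{l'}+(|B_{l'}|/s)(a-a_{l'}+O(k^{0.22}))$. Summing over
$l'<l$ and adding $a$, we find that the rank of $y_a^*$ in $X_{m_l}$ is
\begin{equation}
b_l+\frac{m_l}{s}\bigl(a+O(k^{0.22})\bigr).
\label{ruler}
\end{equation}
A direct application of \eqref{scale} shows that this rank is also
$(m_l/s)(a+O(k^{0.41}))$. Therefore $b_ls/m_l=O(k^{0.41})$.

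For $t=m_l/n$ we have $1\le\tau_t\le\sqrt{kn/s}$, so \eqref{il} and Lemma
\ref{l:G}(d) give $i_ls/m_l=\theta s+O(k^{0.41})$. Hence
$a_l=\theta s+O(k^{0.41})$ and $a_l\in A$. By \eqref{ruler}, the rank of
$p_l$ in $X_{m_l}$ is $i_l+(m_l/s)(h+O(k^{0.22}))$, and $h=k^{0.23}$.
Thus $p_l^*\le p_l$, with $O(hm_l/s)$ elements of $X_{m_l}$ between
them. By \eqref{scale}, $O(hn/s)=O(k^{0.43})$ elements of $X$ lie
between them.

(c) Both \eqref{ruler} and the bound on $b_l$ hold for $l=q+1$ as well.
So $\bar a=\theta s+O(k^{0.41})$, Step 4 does not fail, and $u$ and $v$
have ranks $k\mp(n/s)(h+O(k^{0.22}))$. By Lemma \ref{l:correct}, Step 7
does not fail either.
\end{proof}

\begin{theorem}
\label{t:upper}
The expected number $C_{nk}$ of comparisons made by {\sc DSelect} is the
same for all inputs of size $n$, with or without equal elements.
Uniformly in the range \eqref{range},
\[
C_{nk}\le n+k+(1+o(1))\Psi.
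\]
\end{theorem}
\begin{proof}
The first claim is Remark \ref{r:alg}(a). For the analysis, set
$p_l:=p_l^*$ if the algorithm fails before choosing $p_l$. Then $p_l$ is
always determined by the order of $X_{m_l}$.

Suppose $\cE$ occurs, and let $x\in B_l$. By Lemma \ref{l:correct},
Step 6 compares $x$ only if $x$ and $x_k^*$ lie strictly on the same
side of $p_l$. It compares $x$ with both $u$ and $v$ only if $x$ is
strictly between $x_k^*$ and $p_l$, or $u<x<v$. The elements with
$u<x<v$ cost $O(k^{0.43}\ln n)$ altogether, insertions included. The
complement of $\cE$ contributes $o(1)$ to $C_{nk}$ by Remark
\ref{r:alg}(b). Hence
\begin{equation}
C_{nk}\le(1+\theta)s+\sum_{l=1}^q\sum_{x\in B_l}
\bigl(1+\Exp\xi(x,p_l)\bigr)+O(k^{0.44}).
\label{cost}
\end{equation}

For $x\in B_l$, let $\rho$ and $\rho^*$ be the ranks of $p_l$ and
$p_l^*$ in $X\setminus\{x\}$. Lemma \ref{l:slot} gives
$\Exp\xi(x,p_l)=\theta+\Exp\lambda(\rho)/n$. On $\cE$ we have
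$0\le\rho-\rho^*=O(k^{0.43})$, so
$\lambda(\rho)\le\lambda(\rho^*)+O(k^{0.43})$ by \eqref{lambda}. Off
$\cE$ we use $\lambda\le3n$. Lemma \ref{l:normal} applies to $\rho^*$
with $t=m_l/n$ and $z_t\le z\le z_t+1/(t\tau_t)$. It yields
\[
\Exp\lambda(\rho)\le(1+o(1))\psi_{m_l/n}+O(k^{0.43}).
\]
Finally, Lemma \ref{l:G}(b) and $|B_q|<2s$ give
\[
\sum_{l=1}^q\frac{|B_l|}{n}\psi_{m_l/n}\le
\int_0^{m_q/n}\psi_t\,dt+\frac sn\psi_{m_q/n}\le(1+1/q)\Psi.
\]
Substitute these bounds into \eqref{cost}, noting that $q\to\infty$ and
$k^{0.44}=o(\Psi)$.
\end{proof}

\section{Average performance of arbitrary algorithms}
\label{s:lower}
Fix a correct deterministic algorithm, and let $T$ be its number of
comparisons. This covers randomized algorithms too, by conditioning on
their random choices. Several proofs below {\em move\/} an element, that
is, delete it from the order and reinsert it elsewhere. A move leaves
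the run unchanged until the moved element is first compared with an
element that it has passed.

\subsection{Crucial and surplus comparisons}
The {\em level\/} of the element of rank $r$ is $|r-k|$. A comparison of
$x$ with $y$ is {\em close for $x$\/} if the level of $y$ is at most
that of $x$. It is {\em crucial for $x$\/} if $x_k^*\le y<x$ or
$x<y\le x_k^*$. Every $x\ne x_k^*$ has a crucial comparison
\cite{bfprt}: otherwise, moving $x$ just past $x_k^*$ would change the
correct answer without changing the run.

We call the following comparisons {\em regular\/}:
\begin{itemize}
\item[(R1)] for each $x\ne x_k^*$, its first crucial comparison;
\item[(R2)] for each $x$ with level in $[1,k-1]$, its first close
comparison, provided that it is not crucial for $x$ and the other
element has strictly smaller level.
\end{itemize}
A comparison can be regular only on account of its element of strictly
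larger level, and only for one of the two reasons. All other comparisons
are {\em surplus\/}. Let $U$ be their number, and $U_r$ the number of
those that are close for the element of rank $r$. Then
$\sum_rU_r\le2U$.

The next lemma is the argument of Cunto and Munro \cite{cm},
\cite[Ex.\ 5.3.3--25]{knu}, arranged so that the surplus is retained.

\begin{lemma}
\label{l:CM}
$\Exp T\ge n+k-O(k^{1/4})+(1-k^{-1/4})\Exp U$.
\end{lemma}
\begin{proof}
For $1\le j<k$, call the elements of ranks $k-j,\ldots,k+j$ the
{\em $j$-core\/}. Moving the element $x$ of rank $k+j$ to rank $k-j$ is
a bijection on orders. In both runs, the first close comparison of $x$
is with the same element of the $j$-core, whose rank changes from some
$\rho$ to $\rho+1$. This comparison is crucial for $x$ in the first run
iff $\rho\ge k$, and in the second iff $\rho+1\le k$. So, on average,
exactly one of the two elements of level $j$ has a noncrucial first
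close comparison.

Let $\pi_r$, for $r=k\pm j$, be the probability that the first close
comparison of the element of rank $r$ is with the element of rank
$2k-r$. We have shown that
\[
\Exp T\ge(n-1)+(k-1)-\sum_r\pi_r+\Exp U.
\]
In the event defining $\pi_r$, move the element of rank $r$ to any of
the $2j$ ranks of the $j$-core other than $2k-r$. The comparison still
takes place and is close for the element of rank $2k-r$. The new order
and this comparison determine the old order and the move. That element
has at most $2+U_{2k-r}$ close comparisons, so
$2j\pi_r\le2+\Exp U_{2k-r}$. Use this for $j>k^{1/4}$, and $\pi_r\le1$
otherwise, to get $\sum_r\pi_r\le O(k^{1/4})+k^{-1/4}\Exp U$.
\end{proof}

\subsection{First comparisons}
Elements not yet compared are interchangeable. We may therefore assume
that the elements compared so far always form one of the sets $X_m$. For
$0\le m<n$, the {\em $m$th opening\/} is the first comparison of
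$x_{m+1}$. We call $m$ {\em proper\/} if the other element belongs to
$X_m$; otherwise that element is $x_{m+2}$. Distinct proper indices have
distinct openings.

For proper $m$, let $y_m$ be the other element, called the
{\em partner\/}. Let $i(m)$ be its rank in $X_m$, let $\rho_m$ be its
rank in $X\setminus\{x_{m+1}\}$, and put $j_m:=j(\rho_m)$. Events and
expectations involving these quantities are always restricted to the
case that $m$ is proper. Write $\cF_m$ for the order of $X_m$. It
determines the run before the $m$th opening, whether $m$ is proper, and
$i(m)$. Given $\cF_m$, the rank $\rho_m$ is distributed as $R_{m,i(m)}$.

The partner $y_m$ is {\em settled\/} if, before the opening, it was
compared with an element whose rank in $X\setminus\{x_{m+1}\}$ lies in
$[k,\rho_m)$ or in $(\rho_m,k-1]$. That earlier comparison is crucial
for $y_m$ whatever the rank of $x_{m+1}$.

\begin{lemma}
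\label{l:surplus}
$\displaystyle n\Exp U\ge\sum_m\Bigl\{
2\Exp[\,j_m;\ y_m\mbox{ settled},\ j_m<k\,]+d\,\Prob[\rho_m<k]\Bigr\}$.
\end{lemma}
\begin{proof}
Condition on the order of $X\setminus\{x_{m+1}\}$. Suppose $y_m$ is
settled and $j_m<k$. If $x_{m+1}$ takes one of the ranks
$k-j_m,\ldots,k+j_m$, then $y_m$ has level $j_m+1$. The opening is
neither its first crucial nor its first close comparison, so it is
surplus. Next suppose $\rho_m<k$. If $x_{m+1}$ takes one of the $d$
ranks $2k,\ldots,n$, then it has level at least $k$, larger than that of
$y_m$, and the opening is not crucial for it. Again the opening is
surplus. The two sets of ranks are disjoint.
\end{proof}

If all partners were settled, Lemmas \ref{l:surplus} and \ref{l:normal}
would essentially finish the proof. To deal with the others, we first
show that partners far from $x_k^*$ are rare.

\begin{lemma}
\label{l:far}
We have $\sum_m\Exp\min\{j_m,k-1\}\le5n\Exp U$. The expected number of
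improper indices is at most $10n\Exp U/(k-2)$.
\end{lemma}
\begin{proof}
As in Lemma \ref{l:slot}, the sum divided by $n$ is the expected number
of proper openings in which $x:=x_{m+1}$ has level less than $k$ and
lies strictly between $x_k^*$ and $y:=y_m$. We split these into two
kinds.

First, suppose $y$ has level at least $k$ or has had a close comparison
before. Move $x$ to the other rank of the same level. This preserves the
run before the opening, the rank of $y$, and the set of elements of
level at most that of $y$. The opening becomes noncrucial for $y$ and
cannot be of type (R2), so it is surplus. For each $m$ the move is
injective. Hence the expected number of these openings is at most
$\Exp U$.

Second, suppose $y$ has level $j<k$ and the opening is its first close
comparison. Say $y$ has rank $k+j$ and $x$ has rank $k+i$, with $0<i<j$;
the other side is symmetric. Form a second order in which $x$ has rank
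$k-j$ and $y$ has rank $k-i$, the other elements keeping their relative
order. The two runs agree until $x$ or $y$ is compared with a third
element of the $j$-core. Such a comparison occurs, because $x$ needs a
crucial comparison in the first order, and it comes after the opening.

Consider the earliest one. If it involves $y$, it is surplus in the
first order: it is close for $y$, and the opening was already crucial
for $y$. If it involves $x$, it is surplus in the second order, where
the opening was crucial for $x$. For fixed $j$, the second order
determines the first, since $y$ is the element with which the element of
rank $k-j$ is first compared. So the element of rank $k+j$ is the
partner in an opening of this kind with probability at most
$\Exp U_{k+j}+\Exp U_{k-j}$. Summing over $j$ and both sides gives at
most $4\Exp U$. This proves the first claim.

If $m$ is improper, then $m+1$ is proper with $y_{m+1}=x_{m+1}$. Given
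$\cF_m$, the rank $\rho_{m+1}$ is then uniform on $\{1,\ldots,n-1\}$, so
$\min\{j_{m+1},k-1\}$ has mean at least $(k-2)/2$. The second claim
follows from the first.
\end{proof}

\subsection{Unsettled partners}
In this subsection we consider a sequence of algorithms and pairs
$(n,k)$ satisfying \eqref{range}, with $n\to\infty$, such that
\begin{equation}
\Exp U\le\Psi\quad\mbox{and}\quad d/\sigma\to c\in[0,\infty].
\label{seq}
\end{equation}
By Lemma \ref{l:far}, the expected number of improper indices is
$O(n\Psi/k)=o(n)$, and
\begin{equation}
\sum_m\Prob[j_m\ge x]\le5n\Psi/x\quad\mbox{for }0<x\le k-1.
\label{markov}
\end{equation}
For $0<\epsilon<1/2$, let $I_\epsilon$ be the set of integers in
$[\epsilon n,(1-\epsilon)n]$.

\begin{lemma}
\label{l:unsettled}
Under \eqref{seq}, for fixed $\epsilon$ and $w>0$,
\[
\Sigma:=\sum_{m\in I_\epsilon}
\Exp[\,j_m;\ y_m\mbox{ unsettled},\ j_m\le w\Psi\,]=o(n\Psi).
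\]
\end{lemma}
\begin{proof}
{\em Case $c=\infty$.} We show that unsettled partners would fall below
$x_k^*$ too often. Fix $\gamma\ge1$. For $m\in I_\epsilon$, let $K$
count the elements of $X_m$ whose rank in $X\setminus\{x_{m+1}\}$ is
less than $k$. Then $K$ is independent of $\cF_m$, and $\rho_m<k$ iff
$i(m)\le K$. Its mean is $\theta m+O(1)$, and its standard deviation is
asymptotic to $\sigma\sqrt{t(1-t)}$ with $t=m/n$. Put
$e:=\lceil\theta m+\gamma\sigma\rceil$. By Chebyshev's inequality and
Fact \ref{f:hyp}(b), for large $n$,
\[
\Prob[K\ge e]\le\gamma^{-2}\quad\mbox{and}\quad
\Prob[K\ge e+\sigma]\ge\delta,
\]
where $\delta>0$ depends only on $\gamma$ and $\epsilon$. By
independence,
\begin{equation}
\delta\,\Prob[i(m)\le e+\sigma]\le\Prob[\rho_m<k].
\label{shift}
\end{equation}

Let $\mathcal U$ be the event that $e+\sigma<i(m)\le e+w\Psi$ and that,
before the opening, $y_m$ was not compared with any element whose rank
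in $X_m$ lies in $[e,i(m))$. This event is determined by $\cF_m$.
Suppose $y_m$ is unsettled, $j_m\le w\Psi$, $K<e$ and $i(m)>e+\sigma$.
Then $\rho_m\ge k$ and $i(m)\le K+1+j_m$, so $\mathcal U$ occurs.

On $\mathcal U$, move $y_m$ within $X_m$ to any rank in $[e,e+\sigma]$.
There are at least $\sigma$ choices, and the moved element is still the
partner in the $m$th opening. Each resulting order of $X_m$ comes from
at most $w\Psi$ original ones. Hence
$\sigma\Prob[\mathcal U]\le w\Psi\,\Prob[i(m)\le e+\sigma]$. With
\eqref{shift}, this gives
\[
\Prob[y_m\mbox{ unsettled},\ j_m\le w\Psi]\le
\gamma^{-2}+\delta^{-1}(1+w\Psi/\sigma)\Prob[\rho_m<k].
\]
By Lemma \ref{l:surplus}, $\sum_m\Prob[\rho_m<k]\le n\Psi/d$. By Lemma
\ref{l:G}(a), $\Psi^2/(\sigma d)=G(d/\sigma)^2/(d/\sigma)\to0$.
Therefore $\Sigma\le w\Psi(\gamma^{-2}+o(1))n$, and $\gamma$ is
arbitrary.

\medskip
{\em Case $c<\infty$.} Now $\theta\to1/2$ and $\Psi$ has order
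$\sqrt n$. We show that few unsettled partners are available. Call an
element {\em cheap\/} if it equals $y_m$ for some $m\in I_\epsilon$ such
that $y_m$ is unsettled, $j_m\le w\Psi$, and $x_{m+1}$ lies strictly
between $x_k^*$ and $y_m$. After such an opening, the element is settled
in all later openings. So by Lemma \ref{l:slot}, $\Sigma/n$ is the
expected number of cheap elements. We must show that this is
$o(\sqrt n)$.

Cheap elements have level at most $L:=w\Psi+1$. Fix $\gamma\ge1$ so large
that $L\le\gamma\sqrt n$. Put $m_0:=\lfloor(1-\epsilon)n\rfloor+1$ and
$k_0:=\theta m_0$, and let $K$ now count the elements of $X_{m_0}$ that
are at most $x_k^*$. It has mean $k_0$ and standard deviation of order
$\sqrt n$, and it is independent of $\cF_{m_0}$. A comparison is
{\em early\/} if it precedes the $m_0$th opening. The early comparisons
are determined by $\cF_{m_0}$.

We set aside three groups of elements $y=x_{m'+1}$ of level at most $L$.
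In the bounds below, the constants do not depend on $\gamma$.
\begin{itemize}
\item Those with $m'$ improper. This condition is independent of the
rank of $y$, so their expected number is at most
$\frac{2L+1}n\,O(n\Psi/k)=O(1)$.
\item Those with $j_{m'}\ge\gamma\sqrt n$. By the same independence and
\eqref{markov}, their expected number is $O(\sqrt n/\gamma)$.
\item All of them, if $|K-k_0|>\gamma\sqrt n$. By Chebyshev's
inequality, this adds $O(\sqrt n/\gamma^2)$ on average.
\end{itemize}
An element of $X_{m_0}$ of level $j$ has rank within $j$ of $K$ in
$X_{m_0}$. So, with $D:=3\gamma\sqrt n$, every remaining cheap element
$y$ has the following property, which depends only on $\cF_{m_0}$:
\begin{quote}
$y$ is first compared with an element $p$, and has a later early
comparison with an element $p'$, where $y$, $p$ and $p'$ all have ranks
in $X_{m_0}$ within $D$ of $k_0$.
\end{quote}

Let $Q$ count the elements with this property and $y>p$. Let $Q'$ count
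the elements that have two early comparisons with smaller elements whose
ranks in $X_{m_0}$ are at least $k_0-D$. Take $y$ counted by $Q$, and
move it within $X_{m_0}$ to any rank above $k_0+D$. There are at least
$m_0/3$ choices. Its first comparison is unaffected. Afterwards, either
$y$ has an early comparison with an element that it has passed, or the
early part of the run is unchanged and $y$ is compared with $p'$. In
both cases $y$ is counted by $Q'$ in the new order. The new order and
$y$ arise from at most $2D+1$ old orders, so
\[
\tfrac13m_0\Exp Q\le(2D+1)\Exp Q'.
\]

Independently of $\cF_{m_0}$, we have $K<k_0-D$ with probability at
least some $\delta=\delta(\gamma,\epsilon)>0$. When this happens, each
element counted by $Q'$ has two crucial comparisons, and the second is
surplus. Hence $\delta\Exp Q'\le\Exp U\le\Psi$, and
$\Exp Q=O(D\Psi/n)=O(1)$ for fixed $\gamma$. Elements with $y<p$ are
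treated in the same way, by moving $y$ below rank $k_0-D$ and using the
event $K\ge k_0+D$. Thus $\limsup\Sigma/n^{3/2}=O(1/\gamma)$, and
$\gamma$ is arbitrarily large.
\end{proof}

\subsection{The lower bound}
\begin{theorem}
\label{t:lower}
Uniformly in the range \eqref{range}, $V_{nk}\ge n+k+(1-o(1))\Psi$.
\end{theorem}
\begin{proof}
Since $k^{1/4}=o(\Psi)$, by Lemma \ref{l:CM} it suffices to show that
$\Exp U\ge(1-o(1))\Psi$. If this were false, there would be a sequence
satisfying \eqref{seq} with $\limsup\Exp U/\Psi<1$. Consider such a
sequence, and fix $\epsilon\in(0,1/2)$, $w\ge4/\epsilon$ and $w'>0$.

For proper $m\in I_\epsilon$, put $t:=m/n$ and write
$i(m)=\theta m+zt\tau_t$. Call $m$ {\em central\/} if
$|z|\tau_t\le w\Psi$. Since
$\sqrt\epsilon\,\sigma\le\tau_t\le\Psi/\epsilon$, a central $m$ has
$|z|=O(\sqrt{\ln n})$. Lemma \ref{l:normal} then gives
\begin{equation}
\Exp[\lambda(\rho_m)\mid\cF_m]\ge(1-o(1))\psi_t\quad\mbox{and}\quad
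\Exp[j_m^2\mid\cF_m]\le C\Psi^2,
\label{central}
\end{equation}
where $C$ depends only on $\epsilon$ and $w$.

If $m$ is proper but not central, then
$\Prob[j_m\ge w\Psi/2\mid\cF_m]\ge1/2$ for large $n$. Indeed, $R_{mi}$
increases with $i$, so it suffices to consider the extreme central value
of $i$ on the same side. For that value, Lemma \ref{l:normal} gives
$|Y|\le3/2$ with probability at least $1/2$, and $w\Psi\ge4\tau_t$. By
\eqref{markov}, the expected number of indices in $I_\epsilon$ that are
not central, improper ones included, is at most $20n/w+o(n)$.

For large $n$ we have $w'\Psi<k$, so Lemma \ref{l:surplus} yields
\begin{align*}
n\Exp U\ge\sum_{m\in I_\epsilon}\Bigl\{
&\Exp[\lambda(\rho_m);\ m\mbox{ central}]
-2\Exp[j_m;\ m\mbox{ central},\ j_m>w'\Psi]\\
&-2\Exp[j_m;\ y_m\mbox{ unsettled},\ j_m\le w'\Psi]\Bigr\}.
\end{align*}
By \eqref{central} and Lemma \ref{l:G}(b,c), the first terms sum to at
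least $(1-9\sqrt\epsilon-20/(\epsilon w)-o(1))n\Psi$. By
\eqref{central}, the second terms subtract at most $2Cn\Psi/w'$. By
Lemma \ref{l:unsettled}, the third terms subtract $o(n\Psi)$. Hence
\[
\liminf\Exp U/\Psi\ge1-9\sqrt\epsilon-20/(\epsilon w)-2C/w'.
\]
Letting $w'\to\infty$, then $w\to\infty$, then $\epsilon\to0$ gives a
contradiction.
\end{proof}

\section{Optimal average costs}
\label{s:opt}
Since $V_{nk}\le C_{nk}$, Theorems \ref{t:upper} and \ref{t:lower} prove
\eqref{main}. We now allow all $1\le k\le n$, with {\sc DSelect}
extended as at the start of \S\ref{s:alg}.

\begin{corollary}
\label{c:opt}
The following hold for $V_{nk}$, and also with $C_{nk}$ in its place.

{\rm(a)} For $k=\lceil n/2\rceil$,
$V_{nk}=\frac32n+\sqrt{\pi n/2}+o(\sqrt n)$.

{\rm(b)} If $k/n\to\alpha\in(0,1)$ and $\alpha\ne1/2$, then
\[
V_{nk}=n+\min\{k,n-k\}+(\pi+o(1))\sqrt{\alpha(1-\alpha)\,n\ln n}.
\]

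{\rm(c)} $\max_k\,(V_{nk}-n-\min\{k,n-k\})\sim\frac\pi2\sqrt{n\ln n}$.

{\rm(d)} For a random rank,
$\frac1n\sum_{k=1}^nV_{nk}=\frac54n+(\frac{\pi^2}8+o(1))\sqrt{n\ln n}$.
\end{corollary}
\begin{proof}
We use Lemma \ref{l:G}(a) and the symmetry between $k$ and $n+1-k$. In
(a), $d\le1$ and $\sigma\sim\sqrt n/2$, so $\Psi\sim\sqrt{\pi n/2}$. In
(b), $\sigma^2\sim\alpha(1-\alpha)n$ and $2\ln(d/\sigma)\sim\ln n$.

For (c), in the range \eqref{range} we have
$\Psi\le\sigma G(n/\sigma)\sim\pi\sigma\sqrt{2\ln(n/\sigma)}$. The last
expression increases with $\sigma$ for $\sigma\le\sqrt n/2$, which gives
the upper bound. Smaller ranks have remainder $O(\ln^{101}n)$. The lower
bound follows from (b) with $\alpha$ near $1/2$.

Part (d) follows from (b) and (c) by bounded convergence, because
$\int_0^1\sqrt{\alpha(1-\alpha)}\,d\alpha=\pi/8$.
\end{proof}

\begin{remarks}
(a) Formula \eqref{main} also describes the transition near the median.
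If $d\sim c\sqrt n$ for a constant $c$, the remainder is asymptotic to
$\frac12G(2c)\sqrt n$.

(b) The exponent $100$ in \eqref{range} was chosen for convenience. For
$k<\ln^{100}n$ we do not determine the second-order term; see \cite{yy}
for fixed $k$.

(c) Our results concern expected comparison counts for large $n$. We
have not tested {\sc DSelect}, and its parameters would need retuning
before it could be compared with the implementations of
\cite{kiw03,kiw04}.
\end{remarks}

\end{document}
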